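\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{questions}{Questions}

\begin{document}

\title{On the Horrocks--Mumford bundle in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\bbC$, every stable rank two bundle on $\bbP^4$ with $c_1=-1$ and
$c_2=4$ is projectively equivalent to the Horrocks--Mumford bundle. We
show that this is false in characteristic five, by constructing a
second such bundle which is invariant under a one-dimensional torus.
It gives degenerations of split bundles on $\bbP^3$ to indecomposable
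ones. We also show that a monad with the same weights exists in no
other characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two questions about rank two bundles on projective
space over an algebraically closed field $k$.

\begin{questions}\
\begin{enumerate}
\item\label{q1} Is every stable rank two bundle on $\bbP^4$ with
$c_1=-1$ and $c_2=4$ the pullback of the Horrocks--Mumford bundle by an
automorphism of $\bbP^4$?
\item\label{q2} {\rm (Koll\'ar and Peskine)} If the general member of a
family of rank two bundles on $\bbP^3$ splits, does every member split?
\end{enumerate}
\end{questions}

The construction of Horrocks and Mumford \cite{HM} works over any
field. For $k=\bbC$, Question \ref{q1} has a positive answer, due to
Decker and Schreyer \cite{DS}, \cite{De}. We know of no earlier
treatment in positive characteristic.

By Serre's construction, Question \ref{q2} amounts to asking whether a
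smooth limit of complete intersection space curves is a complete
intersection (see \cite{Ku}). Mohan Kumar \cite{MK} found
counterexamples in positive characteristic, and more were given by
Mohan Kumar, Peterson and Rao \cite{KPR}. In characteristic zero the
question is open.

Our main result is a negative answer to Question \ref{q1} in
characteristic five (Corollary \ref{main}). The new bundle is defined
over $\bbF_5$ and is invariant under the one-parameter group with
weights $0,1,2,3,4$. This symmetry connects the two questions.
Following an idea of Horrocks \cite{Ho}, one can use it to change the
grading of the bundle, and the result is a counterexample to
Question \ref{q2} (Corollary \ref{limit}).

The same construction over $\bbC$ would settle the problem of Koll\'ar
and Peskine. We fall short of that: Question \ref{q2} remains open in
characteristic zero. What we prove there is only that this route is
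closed, since a monad with our weights forces $5=0$ in $k$
(Proposition \ref{only5}).

\section{Main results}

Let $V$ be a vector space with basis $e_0,\dots,e_4$. We write $e_{ij}$
for $e_i\wedge e_j$, and similarly for longer products. Let $\bbP^4$ be
the space of lines in $V$ and put $Q=(V\otimes\Oh)/\Oh(-1)$. Then
\[
\Lambda^4Q\cong\Oh(1),\qquad H^0(\Lambda^2Q)=\Lambda^2V,\qquad
(\Lambda^2Q)^\vee\cong(\Lambda^2Q)(-1)\cong\Omega^2(2).
\]
The rank twelve bundle $B=\Lambda^2Q\oplus\Lambda^2Q$ carries the
nondegenerate alternating form
\[
\langle(b,b'),(c,c')\rangle=b\wedge c'-c\wedge b'
\]
with values in $\Oh(1)$. The same formula defines a form on
$H^0(B)=\Lambda^2V\oplus\Lambda^2V$ with values in $\Lambda^4V$.

Call a five-dimensional subspace $A\subset H^0(B)$ \emph{admissible} if
the form vanishes on $A$ and no nonzero element of $A$ has a zero on
$\bbP^4$. A section $(b,b')$ vanishes at $[x]$ exactly when $x$ divides
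both $b$ and $b'$. An admissible subspace gives a monad
\begin{equation}\label{monad}
0\to A\otimes\Oh\to B\to A^\vee\otimes\Oh(1)\to0,
\end{equation}
in which the second map is the adjoint of the first. Its cohomology is
a rank two bundle, which we denote by $E_A$.

\begin{lemma}\label{basic}
Let $A$ and $A'$ be admissible.
\begin{enumerate}
\item[(a)] The bundle $E_A(-1)$ is stable, with $c_1=-1$ and $c_2=4$.
\item[(b)] If $E_A$ and $E_{A'}$ are projectively equivalent, then
$A$ and $A'$ lie in the same orbit of $GL(V)\times GL_2$ acting on
$\Lambda^2V\otimes k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class. Since
$c(\Lambda^2Q)=1+3h+5h^2+\cdots$, we have
\[
c(E_A)=c(\Lambda^2Q)^2(1+h)^{-5}=1+h+4h^2.
\]
The groups $H^0(B(-1))$ and $H^1(\Oh(-1))$ vanish, so
$H^0(E_A(-1))=0$. This proves (a).

For (b), after acting by $GL(V)$ we may assume that $E_A\cong E_{A'}$.
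We use the lifting lemma for monads \cite[II, 4.1.3]{OSS}. It says that
morphisms between monads $L\to B\to C$ and $L'\to B'\to C'$ correspond
bijectively to morphisms between their cohomology bundles, provided that
\[
H^i(B^\vee\otimes L')=H^i(C^\vee\otimes B')=H^{i+1}(C^\vee\otimes L')=0
\qquad(i=0,1).
\]
For (\ref{monad}) these groups are sums of copies of $H^i(\Omega^2(2))$
and $H^{i+1}(\Oh(-1))$, which vanish in every characteristic. Thus some
automorphism of $B$ carries $A$ to $A'$. The bundle $\Omega^2(2)$ has
only scalar endomorphisms, as it belongs to Beilinson's exceptional
collection \cite{Be}. Hence the automorphism lies in $GL_2$.
\end{proof}

The Horrocks--Mumford bundle is $E_{A_0}(-1)$, where $A_0$ is spanned by
\[
(b_i,b_i')=(e_{i+2}\wedge e_{i+3},\ e_{i+1}\wedge e_{i+4}),
\qquad i\in\bbZ/5.
\]
We check that $A_0$ is admissible over any field. It is isotropic
because $b_i\wedge b_j'=0$ for $i\neq j$. Suppose that
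$\sum a_i(b_i,b_i')$ has a zero. Then both of its components are
decomposable. The Pl\"ucker relations give $a_ia_{i+2}=0$ for the first
component and $a_ia_{i+1}=0$ for the second, for all $i$. So at most one
$a_i$ is nonzero. As $b_i$ and $b_i'$ have no common factor, all the
$a_i$ vanish.

\medskip

Now let $u\in\Gm$ act on $V$ by $u\cdot e_i=u^ie_i$, and on $B$ by
\[
u\cdot(b,b')=\bigl(u^{-1}(u\cdot b),\ u\,(u\cdot b')\bigr).
\]
The form on $B$ is equivariant. For $j=2,\dots,6$, a section $s_j$ of
weight $j$ has the following shape:
\begin{equation}\label{sections}
\begin{aligned}
s_2&=(\alpha_1e_{03}+\alpha_2e_{12},\ \ p\,e_{01}),\\
s_3&=(\beta_1e_{04}+\beta_2e_{13},\ \ q\,e_{02}),\\
s_4&=(\gamma_1e_{14}+\gamma_2e_{23},\ \ \delta_1e_{03}+\delta_2e_{12}),\\
s_5&=(r\,e_{24},\ \ \epsilon_1e_{04}+\epsilon_2e_{13}),\\
s_6&=(v\,e_{34},\ \ \zeta_1e_{14}+\zeta_2e_{23}).
\end{aligned}
\end{equation}
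Expanding, one finds $\langle s_2,s_3\rangle=\langle s_5,s_6\rangle=0$
and
\begin{equation}\label{pairings}
\begin{aligned}
\langle s_2,s_4\rangle&=(\alpha_1\delta_2+\alpha_2\delta_1-p\gamma_2)\,e_{0123},\\
\langle s_2,s_5\rangle&=(\alpha_2\epsilon_1-pr)\,e_{0124},\\
\langle s_2,s_6\rangle&=-(\alpha_1\zeta_1+pv)\,e_{0134},\\
\langle s_3,s_4\rangle&=(\beta_1\delta_2+q\gamma_1)\,e_{0124},\\
\langle s_3,s_5\rangle&=(\beta_1\epsilon_2+\beta_2\epsilon_1)\,e_{0134},\\
\langle s_3,s_6\rangle&=(\beta_1\zeta_2-qv)\,e_{0234},\\
\langle s_4,s_5\rangle&=(\gamma_2\epsilon_1+r\delta_1)\,e_{0234},\\
\langle s_4,s_6\rangle&=(\gamma_1\zeta_2+\gamma_2\zeta_1-v\delta_2)\,e_{1234}.
\end{aligned}
\end{equation}

\begin{prop}\label{example}
Suppose that $k$ has characteristic five. Then the sections
\begin{align*}
s_2&=(e_{03}+e_{12},\ e_{01}), &
s_3&=(e_{04}+e_{13},\ e_{02}),\\
s_4&=(2e_{14}-e_{23},\ e_{03}-2e_{12}), &
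s_5&=(e_{24},\ e_{04}-e_{13}),\\
s_6&=(e_{34},\ e_{23}-e_{14})
\end{align*}
span an admissible subspace $A_1$. The bundle $E_{A_1}$ is
$\Gm$-equivariant.
\end{prop}

\begin{proof}
Substitute these coefficients in (\ref{pairings}). The first seven
expressions vanish over $\bbZ$, and the last one equals $5e_{1234}$. So
$A_1$ is isotropic.

The locus where $A_1\otimes\Oh\to B$ drops rank is closed and
$\Gm$-invariant. If it is not empty, it contains a fixed point, that is,
one of the points $[e_i]$. At such a point the values of $s_2,\dots,s_6$
have distinct weights, so they are independent as soon as each is
nonzero. This holds, because for all $i$ and $j$ some term of $s_j$ does
not involve $e_i$.

Thus $A_1$ is admissible. It is spanned by weight vectors, so the monad
(\ref{monad}) is equivariant.
\end{proof}

To tell $A_1$ from $A_0$ we use the following invariant. Let $A$ be
admissible. For $[\lambda:\mu]\in\bbP^1$, pull back the five Pl\"ucker
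quadrics along the map
\[
A\to\Lambda^2V,\qquad(b,b')\mapsto\lambda b+\mu b'.
\]
Let $\Sigma(A)\subset\bbP^1$ be the set of points for which some linear
combination of these quadrics is the square of a nonzero linear form.
The cardinality of $\Sigma(A)$ depends only on the orbit of $A$ under
$GL(V)\times GL_2$.

\begin{lemma}\label{squares}
In characteristic five, $\Sigma(A_0)$ has at most one point, and
$\Sigma(A_1)$ has at least two.
\end{lemma}

\begin{proof}
Write an element of $A_1$ as $\sum a_js_j$. On its first component, the
quadric $p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}$ takes the value
$a_2^2$. On its second component, the quadric
$p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$ takes the value $-a_6^2$. So
$[1:0]$ and $[0:1]$ belong to $\Sigma(A_1)$.

Write an element of $A_0$ as $\sum a_i(b_i,b_i')$. The Pl\"ucker quadric
which omits the index $i$ pulls back to
\[
q_i=\lambda\mu\,a_i^2+\lambda^2a_{i+1}a_{i+4}-\mu^2a_{i+2}a_{i+3}.
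\]
The fifteen monomials which occur in $q_0,\dots,q_4$ are distinct.
Suppose that $\sum c_iq_i=(\sum w_ia_i)^2$ with some $w_i\neq0$.
Comparing coefficients gives, for every $i$,
\[
w_i^2=c_i\lambda\mu,\qquad 2w_{i+1}w_{i+4}=c_i\lambda^2,\qquad
2w_{i+2}w_{i+3}=-c_i\mu^2.
\]
Take an index with $w_i\ne0$. The first equation shows that
$c_i\lambda\mu\neq0$, and the other two show that the remaining four
$w_j$ are nonzero. Now multiply the five equations
\[
2w_{i+1}w_{i+4}=(\lambda/\mu)\,w_i^2.
\]
This gives $(\lambda/\mu)^5=2^5$. In characteristic five it follows that
$\lambda/\mu=2$.
\end{proof}

\begin{cor}\label{main}
In characteristic five there is a stable, $\Gm$-invariant rank two
bundle on $\bbP^4$ with $c_1=-1$ and $c_2=4$ which is not projectively
equivalent to the Horrocks--Mumford bundle.
\end{cor}

\begin{proof}
Take $E_{A_1}(-1)$, and combine Proposition \ref{example} with
Lemmas \ref{basic} and \ref{squares}.
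\end{proof}

We now turn to Question \ref{q2}.

\begin{cor}\label{limit}
In characteristic five, for every $m\geq1$ there is a rank two bundle
$\sE$ on $\bbP^3\times\bbA^1$ such that $\sE_t\cong\Oh(m)\oplus\Oh(-m)$
for $t\neq0$, while $\sE_0$ is indecomposable.
\end{cor}

\begin{proof}
Let $\widetilde E$ be the pullback of $E_{A_1}$ to $V\setminus\{0\}$. It
is equivariant for the action with weights $0,1,2,3,4$. Define
\[
\phi_t\colon\bbA^4\to V,\qquad
\phi_t(y)=te_0+y_1^me_1+y_2^{2m}e_2+y_3^{3m}e_3+y_4^{4m}e_4.
\]
Then $\phi_t(y)\ne0$ for $y\neq0$, and $\phi_t(uy)=u^m\cdot\phi_t(y)$.
Hence the pullback of $\widetilde E$ to
$(\bbA^4\setminus\{0\})\times\bbA^1$ descends to a bundle $\sE$ on
$\bbP^3\times\bbA^1$.

For $t\neq0$ the image of $\phi_t$ misses the origin, so
$\phi_t^*\widetilde E$ is an equivariant bundle on all of $\bbA^4$. It
corresponds to a graded projective module over $k[y_1,\dots,y_4]$, and
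such a module is graded free. Thus $\sE_t$ splits. Its summands are
determined by the weights of the fibre of $\widetilde E$ at $te_0$. At
that point the three terms of (\ref{monad}) have the following weights,
listed with multiplicity:
\[
(2,3,4,5,6),\qquad(2,3,4,4,5,6;\ 4,5,6,6,7,8),\qquad(4,5,6,7,8).
\]
The fibre therefore has weights $4$ and $6$, and the degrees of the two
summands differ by $2m$. After twisting $\sE$, they are $m$ and $-m$.

Suppose that $\sE_0$ splits. Then $\phi_0^*\widetilde E$ has no $H^1$ or
$H^2$ on $\bbA^4\setminus\{0\}$. The map $\phi_0$ is finite onto
$V'=\langle e_1,\dots,e_4\rangle$, and $\phi_{0*}\Oh$ is free. So
$\widetilde E$ has no $H^1$ or $H^2$ on $V'\setminus\{0\}$. This means
that the restriction of $E_{A_1}$ to the hyperplane $\bbP(V')$ has no
intermediate cohomology in any twist. By Horrocks' criterion
\cite[I, 2.3.1]{OSS} the restriction splits. That is impossible, since
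$1+h+4h^2$ does not factor over $\bbZ$.
\end{proof}

\section{Remarks}

\subsection{}
The proof of Corollary \ref{limit} uses the characteristic only through
Proposition \ref{example}. One might hope that other coefficients in
(\ref{sections}) work over $\bbC$. They do not.

\begin{prop}\label{only5}
If sections of the form {\rm(\ref{sections})} span an admissible
subspace, then $k$ has characteristic five.
\end{prop}

\begin{proof}
Write $(ij)$ for the equation $\langle s_i,s_j\rangle=0$, as expanded in
(\ref{pairings}). Since $s_2$ is nonzero at $[e_0]$ and $[e_1]$, we have
$\alpha_1\alpha_2\neq0$. Since $s_6$ is nonzero at $[e_3]$ and $[e_4]$,
we have $\zeta_1\zeta_2\neq0$. Then $pv\neq0$ by $(26)$.

The sections $s_3$ and $s_5$ are nonzero at $[e_1]$, so neither
$(\beta_1,q)$ nor $(\epsilon_1,r)$ is $(0,0)$. By $(36)$ and $(25)$, all
four of these coefficients are nonzero.

Equations $(45)$ and $(25)$ give $p\gamma_2=-\alpha_2\delta_1$. Hence
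$(24)$ becomes
\[
\alpha_1\delta_2=-2\alpha_2\delta_1.
\]
Equations $(34)$ and $(36)$ give $\gamma_1\zeta_2=-v\delta_2$, and
$(26)$ gives
$\alpha_1\gamma_2\zeta_1=-pv\gamma_2=v\alpha_2\delta_1$. Hence $(46)$
becomes
\[
\alpha_2\delta_1=2\alpha_1\delta_2.
\]
Together these yield $5\alpha_2\delta_1=0$. If $\delta_1=0$, the same
formulas give $\delta_2=\gamma_1=\gamma_2=0$, so $s_4=0$, which is
excluded. Therefore $5=0$ in $k$.
\end{proof}

\subsection{}
In any characteristic, the only pairing among the sections of
Proposition \ref{example} which can be nonzero is
$\langle s_4,s_6\rangle=5e_{1234}$. As a section of $\Oh(1)$ it vanishes
on $\bbP(V')$. The bundle $\sE_0$ of Corollary \ref{limit} therefore
exists over $\bbC$. It is indecomposable there by the same argument, and
it has the Chern classes of $\Oh(m)\oplus\Oh(-m)$.
Proposition \ref{only5} excludes the deformation used above. We have not
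proved that $\sE_0$ has no other deformation to a split bundle.

\end{document}
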